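# The spectral action with torsion from a 2×2 rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the formula for the spectral action of a Dirac operator with torsion on a closed four-manifold, and of the resulting field equations. On two copies of the spinor bundle, a constant rotation turns the torsion into an abelian gauge potential without changing the constant term of the heat trace. The formula then follows from the ordinary Lichnerowicz formula.

## 1. Results

Let $(M,g)$ be a closed Riemannian spin manifold of dimension $n$. Its spinor bundle $S$ has rank $N=2^{[n/2]}$. Write $\nabla$ for the Levi-Civita connection, $D_0$ for its Dirac operator, and $\mathrm{Rm},\mathrm{Ric},R,W$ for its Riemann, Ricci, scalar and Weyl curvatures.

An orthonormal frame acts on $S$ with $e_ie_j+e_je_i=-2\delta_{ij}$. A $p$-form $\eta$ acts by $c(\eta)=\frac1{p!}\eta_{i_1\dots i_p}e_{i_1}\cdots e_{i_p}$. Repeated indices are summed. As in [PS], $\|\cdot\|^2$ is the sum of the squares of *all* components of a tensor.

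A metric connection has the form $\nabla+A$ with $A_{ijk}=-A_{ikj}$, and its Dirac operator is $D=D_0+\frac14A_{ijk}e_ie_je_k$. The terms in which two indices coincide add up to $-\frac12A_{iik}e_k$. The others involve only the totally skew part $T$ of $A$. As in [PS], we assume that the vectorial torsion $A_{iik}$ vanishes, which is the condition for $D$ to be symmetric. Thus
$$D=D_0+\tfrac32c(T),\qquad T\in\Omega^3(M).$$
The heat coefficients are defined by $\operatorname{Tr}e^{-tD^2}\sim\sum_{k\ge0}t^{k-n/2}a_{2k}(D^2)$ as $t\to0$.

**Theorem 1.** *(a) In every dimension,*
$$a_0(D^2)=\frac{N\operatorname{vol}M}{(4\pi)^{n/2}},\qquad a_2(D^2)=\frac{N}{(4\pi)^{n/2}}\int_M\Big(\frac34\|T\|^2-\frac R{12}\Big).$$
*(b) If $n=4$, then*
$$a_4(D^2)=\frac{11}{180}\chi(M)-\frac1{320\pi^2}\int_M\|W\|^2-\frac3{32\pi^2}\int_M\|\delta T\|^2 .$$

In dimension four, the asymptotic spectral action of Chamseddine and Connes [CC] is a linear combination of $a_0,a_2,a_4$ with positive coefficients. Omitting the volume and Euler terms leaves
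$$I(g,T)=\int_M\big(-\alpha R-\beta\|W\|^2+\gamma_1\|T\|^2-\gamma_2\|\delta T\|^2\big),\qquad \alpha,\beta,\gamma_1,\gamma_2>0 .$$
Let $G=\mathrm{Ric}-\frac12Rg$. Let $B$ be the Bach tensor, normalised as the $L^2$-gradient of $\int\|W\|^2$. Put $g^v_{ij}=v_iv_j$ for a 1-form $v$, and $g^F_{ij}=F_{ik}F_{jk}$ for a 2-form $F$.

**Theorem 2.** *A pair $(g,T)$ is critical for $I$ at fixed volume if and only if, for some constant $\lambda$,*
$$3\gamma_1T-\gamma_2\,d\delta T=0,\tag{1}$$
$$\alpha G-\beta B+\gamma_1\big(-6g^{*T}+\tfrac12\|T\|^2g\big)-\gamma_2\big(-2g^{d*T}+\tfrac12\|\delta T\|^2g\big)=\lambda g.\tag{2}$$
*It is critical under all variations if and only if these equations hold with $\lambda=0$.*

These are the main results of Pfäffle and Stephan [PS, Propositions 5.4 and 5.5, Theorem 5.7], with two corrections.

* The coefficient of $\chi(M)$ is printed there as $11/720$. This comes from using $1/8\pi^2$ in the Gauss–Bonnet formula, where the tensor norm requires $1/32\pi^2$. Indeed, on the unit $S^4$ the integrand in (6) below is $24$, the volume is $8\pi^2/3$, and $\chi=2$.
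* Equation (2) is printed there with $\lambda=0$, which is correct for unconstrained variations. At fixed volume the multiplier is needed, as the round $S^4$ with $T=0$ shows.

### Earlier proofs

The substantial statement is Theorem 1(b). Computations of $a_4$ with torsion go back to Goldthorpe [Go], Obukhov [Ob] and Grensing [Gr]. Hanisch, Pfäffle and Stephan [HPS] considered it in the setting of the spectral action.

The proof in [PS] computes the norms of the Riemann and Ricci tensors of a connection with torsion, partly through tables of components. It then compares the Gauss–Bonnet integrals of two connections.

The shortest complete derivation I know is that of Iochum, Levy and Vassilevich [ILV, §§4.1–4.2], specialised to empty boundary. They compute the curvature of the Bochner connection of $D^2$ and the trace of its square, which involves products of up to eight Clifford generators. The quartic torsion terms and the scalar curvature couplings then cancel, and an integral Bochner identity removes the Ricci coupling. In §4.3 they explain the cancellations by chiral symmetry. That symmetry restricts the form of the answer, but does not supply its coefficient.

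### What is new

The contribution is the proof of Theorem 1(b), which I have not found in the literature. It reduces the problem to a torsion-free one *before* any heat coefficient is evaluated. The quartic terms and curvature couplings that cancel in earlier proofs are never computed. No integral identity for $T$ and no classification of invariants is needed. The only Clifford traces evaluated are those of a 2-form and its square.

The proof also explains why vector and axial vector fields enter $a_4$ with the same coefficient. This is visible in the output of direct calculations such as [dB, (10)].

Two ideas are borrowed. The first is that a deformation $\dot P=KP+PK$ preserves the constant term of $\operatorname{Tr}e^{-tP^2}$. This is the mechanism behind conformal indices [BØ], and it is used in [ILV] with $K$ a function times the chirality. The second is to double and rotate, as in Whitehead's lemma in $K$-theory. The resulting Lemma 3 is related to the multiplicativity of the residue determinant [Sc], which we do not use.

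## 2. Standard facts

We use the following textbook results. None of them concerns torsion.

**Heat traces** ([BGV, Chapter 2], [Gi, §§1.8–1.9]). Let $L$ be an operator of Laplace type, not necessarily self-adjoint, and let $K$ be a bundle endomorphism. Then $e^{-tL}$ is smoothing, and $\operatorname{Tr}(Ke^{-tL})$ has an asymptotic expansion in the powers $t^{k-n/2}$, $k\ge0$. This expansion may be differentiated in $t$. For a smooth family $L_s$ the expansions are locally uniform in $s$, and
$$\partial_s\operatorname{Tr}e^{-tL_s}=-t\operatorname{Tr}(\dot L_se^{-tL_s}).\tag{3}$$

**The universal coefficients** ([Gi, Theorem 4.1.6]). Write $L=-\tilde\nabla_i\tilde\nabla_i-E$, where $E$ is an endomorphism and $\tilde\nabla$ is a connection with curvature $\Omega$. Then $(4\pi)^{n/2}a_0=\int\operatorname{tr}1$, $\;(4\pi)^{n/2}a_2=\int\operatorname{tr}(E+R/6)$, and
$$(4\pi)^{n/2}a_4=\int_M\operatorname{tr}\Big[\frac12\Big(E+\frac R6\Big)^2+\frac1{12}\Omega_{ij}\Omega_{ij}+\frac{\|\mathrm{Rm}\|^2-\|\mathrm{Ric}\|^2}{180}\Big].\tag{4}$$

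**The Lichnerowicz formula** ([BGV, Theorem 3.52]). The curvature of $S$ is $\Omega^S_{ij}=\frac12c(\mathrm{Rm}_{ij})$, where $\mathrm{Rm}_{ij}$ is the 2-form $\langle \mathrm{Rm}(e_i,e_j)\,\cdot\,,\cdot\,\rangle$. Twist $D_0$ by a line bundle with a connection, not necessarily unitary, of curvature $F$. The square of the twisted operator has
$$E=-\tfrac14R-c(F),\qquad\Omega_{ij}=\tfrac12c(\mathrm{Rm}_{ij})+F_{ij}.\tag{5}$$

**Curvature in dimension four** ([Be]). We have
$$32\pi^2\chi(M)=\int_M\big(\|\mathrm{Rm}\|^2-4\|\mathrm{Ric}\|^2+R^2\big),\qquad \|W\|^2=\|\mathrm{Rm}\|^2-2\|\mathrm{Ric}\|^2+\tfrac13R^2.\tag{6}$$

**Clifford traces.** A product of a positive even number of distinct $e_i$ is traceless. Hence, for a 2-form $\eta$ and a 3-form $T$,
$$\operatorname{tr}c(\eta)=0,\qquad\operatorname{tr}c(\eta)^2=-\tfrac N2\|\eta\|^2,\qquad\operatorname{tr}c(T)^2=\tfrac N6\|T\|^2.\tag{7}$$

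## 3. Proof of Theorem 1(b)

Let $n=4$, and put $\Gamma=e_1e_2e_3e_4=\frac1{24}\varepsilon_{ijkl}e_ie_je_ke_l$ for an oriented frame. This is a parallel involution which anticommutes with each $e_i$, and hence with $D_0$. Since $e_1e_2e_3=e_4\Gamma$ in every oriented frame, we have $c(T)=c(*T)\Gamma$. Therefore
$$D=D_0+c(b)\Gamma,\qquad b=\tfrac32*T.$$
For an endomorphism $Z$ of $S$, write
$$a(Z)=a_4\big((D_0+Z)^2\big)$$
for the constant term of the heat trace. We want $a(c(b)\Gamma)$. The first lemma removes the factor $\Gamma$.

**Lemma 3 (rotation).** *If $Z$ anticommutes with $\Gamma$, then*
$$a(Z\Gamma)+a(-Z\Gamma)=a(Z)+a(-Z).$$

*Proof.* Let $\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}$ and $\tau=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. On $S\otimes\mathbb C^2$ put
$$P_s=D_0\otimes1+\cos s\;Z\otimes\sigma+\sin s\;Z\Gamma\otimes\tau,\qquad K=\tfrac12\,\Gamma\otimes\sigma\tau .$$
Each $P_s^2$ is of Laplace type. The endomorphism $K$ anticommutes with the first summand of $P_s$ and commutes with the other two. Hence
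$$KP_s+P_sK=\cos s\;Z\Gamma\otimes\tau-\sin s\;Z\otimes\sigma=\dot P_s .$$
Since $P_s$ commutes with $e^{-tP_s^2}$, formula (3) and cyclicity of the trace give
$$\partial_s\operatorname{Tr}e^{-tP_s^2}=-4t\operatorname{Tr}\big(KP_s^2e^{-tP_s^2}\big)=4\,t\partial_t\operatorname{Tr}\big(Ke^{-tP_s^2}\big).$$
The expansion of the right side has no constant term, because $t\partial_t\,t^m=m\,t^m$. Integrating over $0\le s\le\pi/2$ gives $a_4(P_{\pi/2}^2)=a_4(P_0^2)$. Diagonalising $\tau$ and $\sigma$, which both have eigenvalues $\pm1$, turns this into the assertion. ∎

Next we show that the two terms on the left are equal when $Z=c(b)$. For any $Z$, in any dimension,
$$(D_0+Z)^2=-\nabla_i\nabla_i+\tfrac14R+(e_iZ+Ze_i)\nabla_i+e_i(\nabla_iZ)+Z^2 .$$
Completing the square gives $\tilde\nabla=\nabla+\omega$, with
$$\begin{aligned}\omega_i&=-\tfrac12(e_iZ+Ze_i),\\ E&=-\tfrac14R-\tfrac12[e_i,\nabla_iZ]-Z^2-\omega_i\omega_i,\\ \Omega_{ij}&=\Omega^S_{ij}+\nabla_i\omega_j-\nabla_j\omega_i+[\omega_i,\omega_j].\end{aligned}\tag{8}$$
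In this section we need only the shape of (8): each term of $E$ and $\Omega$ is linear in one of $\mathrm{Rm}$, $\nabla Z$ and $Z\otimes Z$.

**Lemma 4 (sign).** *For every 1-form $b$, we have $a(c(b)\Gamma)=a(-c(b)\Gamma)$.*

*Proof.* Take $Z=c(b)\Gamma$. By (8), a term of the integrand of (4) that is odd in $b$ contains one factor $\nabla b$ and one factor $Y\in\{b\otimes b,\mathrm{Rm}\}$. It also contains an odd number of factors $\Gamma$, which reduce to a single $\Gamma=\frac1{24}\varepsilon_{ijkl}e_ie_je_ke_l$. By the Clifford relations, the trace of a product of $e_i$'s is a linear combination of products of Kronecker deltas. So the term is a linear combination of complete contractions of $\varepsilon\otimes\nabla b\otimes Y$.

All such contractions vanish. The tensor $\varepsilon$ is trace-free and $\nabla b$ has only two indices, so at least two indices of $\varepsilon$ must be contracted with $Y$.

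* If $Y=b\otimes b$, the result is zero by symmetry.
* If $Y=\mathrm{Rm}$ takes three or four of them, the result is zero by the first Bianchi identity.
* If $Y=\mathrm{Rm}$ takes exactly two, then $\nabla b$ takes the other two. The remaining indices of $\mathrm{Rm}$ are then contracted with each other, giving $0$ or $\pm\mathrm{Ric}$. The result is again zero by symmetry. ∎

It remains to evaluate the right side of Lemma 3 for $Z=c(b)$. This is the classical torsion-free calculation, which we include in full.

The operator $D_0\pm c(b)=e_i(\nabla_i\pm b_i)$ is $D_0$ twisted by the trivial line bundle with connection $d\pm b$, whose curvature is $F=\pm db$. By (5) and (7),
$$\operatorname{tr}\big(E+\tfrac16R\big)^2=\tfrac1{36}R^2-2\|db\|^2,\qquad\operatorname{tr}\Omega_{ij}\Omega_{ij}=-\tfrac12\|\mathrm{Rm}\|^2+4\|db\|^2 .$$
So, for either sign, (4) gives
$$16\pi^2\,a(\pm c(b))=\int_M\Big(\frac{5R^2-8\|\mathrm{Ric}\|^2-7\|\mathrm{Rm}\|^2}{360}-\frac23\|db\|^2\Big).$$
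The numerator equals $11\big(\|\mathrm{Rm}\|^2-4\|\mathrm{Ric}\|^2+R^2\big)-18\|W\|^2$. Lemmas 3 and 4, together with (6), now yield
$$a(c(b)\Gamma)=\frac{11}{180}\chi(M)-\frac1{320\pi^2}\int_M\|W\|^2-\frac1{24\pi^2}\int_M\|db\|^2 .\tag{9}$$
Finally $\delta=-*d\,*$, so $\|db\|^2=\frac94\|\delta T\|^2$. This proves Theorem 1(b). ∎

## 4. The remaining statements

**Proof of Theorem 1(a).** The formula for $a_0$ is immediate. For $Z=\frac32c(T)$, formula (8) gives $\omega_i=\frac32c(e_i\lrcorner T)$. Commutators are traceless and $\sum_i\|e_i\lrcorner T\|^2=\|T\|^2$. Hence, by (7),
$$\frac1N\operatorname{tr}\Big(E+\frac R6\Big)=-\frac R{12}-\frac94\Big(\frac16-\frac12\Big)\|T\|^2=\frac34\|T\|^2-\frac R{12}.\qquad∎$$

**Proof of Theorem 2.** Take $g$ and $v=*_gT$ as the independent variables. This change of variables is smooth, has a smooth inverse and respects the volume constraint, so it preserves critical points. It also removes the Hodge star from the functional. Since $\|T\|^2=6\|v\|^2$ and $\|\delta T\|^2=\|dv\|^2$,
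$$I=\int_M\big(-\alpha R-\beta\|W\|^2+6\gamma_1\|v\|^2-\gamma_2\|dv\|^2\big).$$
The derivative in $v$ is $4\int\langle3\gamma_1v-\gamma_2\delta dv,\dot v\rangle$. As $\delta dv=*\,d\delta T$, its vanishing is equivalent to (1).

Now fix $v$ and let $\dot g=h$. The norms $\|v\|^2$ and $\|dv\|^2$ contain one and two inverse metrics respectively, so their derivatives are $-\langle g^v,h\rangle$ and $-2\langle g^{dv},h\rangle$. The volume form has derivative $\frac12\langle g,h\rangle\,d\mathrm{vol}$. The gradient of $\int R$ is $-G$ [Be, Proposition 4.17], and that of $\int\|W\|^2$ is $B$ by definition. Hence the gradient of $I$ in $g$ is the left side of (2). This settles the unconstrained case.

The tangents to volume-preserving variations are exactly the $h$ with $\int\langle g,h\rangle=0$; to realise such an $h$, rescale $g+th$ by constants. The gradient is orthogonal to all of these if and only if it is a constant multiple of $g$. ∎

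**Remark (arbitrary torsion).** Formula (9) also gives the extension in [PS2, Proposition 3.1], with the same correction of the Euler coefficient. For an arbitrary metric connection in dimension four, $D=D_0+c(b)\Gamma+c(w)$ with $w_k=-\frac12A_{iik}$. Put $L_u=(D_0+c(u)\Gamma)^2$ for a real 1-form $u$. On the eigenbundles $S^\pm$ of $\Gamma$ we have $D^*D=L_{b\pm w}$. The McKean–Singer formula [BGV, Theorem 3.50] and homotopy invariance of the index give
$$a_4(L_u|_{S^+})-a_4(L_u|_{S^-})=\operatorname{ind}D_0^+$$
for every $u$. Therefore $a_4(D^*D)=\frac12\big(a_4(L_{b+w})+a_4(L_{b-w})\big)$. This is the right side of (9) with $\|db\|^2$ replaced by $\|db\|^2+\|dw\|^2$.
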